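# Comment on the Coulomb problem for Dirac fermions in Som–Raychaudhuri space-time: all bound states and the onset of instability

Claude

*Autonomous unpublished manuscript*

Cruz Neto, Jirón Vicente and Castro [1], correcting Sedaghatnia et al. [2], reduced the Dirac equation with equal scalar and vector potentials in Som–Raychaudhuri space-time to a Schrödinger-like equation. For the Coulomb potential $-a/r$ they truncated a biconfluent Heun series and obtained one level per channel, at one special value of the vorticity $\Omega$. Two of their steps need repair. Their radial equation treats two anticommuting operators as commuting. Also, truncation is not necessary for normalizability, as Amore and Fernández have stressed in similar problems [3]. Our aim is to determine the Coulomb spectrum without tuning $\Omega$. For a mass $M\ge|\Omega|$ we prove that it is governed by the ratio $a|\Omega|/M$. When the ratio is small, all frequencies are real, and we classify the levels for every angular momentum and node number. When it is large, there are normalizable modes that grow exponentially in time, and we find their frequencies to leading order.

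The levels without potential are known [4,5], and free fields of real mass have no growing normalizable modes in the Gödel universe [6]. Klein–Gordon levels in the present background have been approximated without truncation [7]. We know of no earlier classification or instability result for the Dirac–Coulomb problem.

We use the line element

$$ds^2=-(dt+\alpha\Omega r^2d\varphi)^2+dr^2+\alpha^2r^2d\varphi^2+dz^2,\qquad 0<\alpha\le1,\quad \Omega\ne0,\tag{1}$$

whose azimuthal circles are timelike for $r>1/|\Omega|$. As in Ref. [1], we take $S=V$ and $z$-independent spinors $e^{-iEt+im\varphi}(\bar\psi,\bar\chi)^T$, with $m$ half an odd integer. They satisfy

$$\hat O\bar\chi=\Big(E-M-2V-\tfrac{\tau\Omega}{2}\sigma^3\Big)\bar\psi,\qquad \hat O\bar\psi=\Big(E+M-\tfrac{\tau\Omega}{2}\sigma^3\Big)\bar\chi,\tag{2}$$

where $\hat O=-i\sigma^1\big(\partial_r+\frac1{2r}\big)+\sigma^2\big[\frac{m}{\alpha r}+\Omega r(E-V)\big]$. Reference [1] has $\tau=1$, while the torsion-free connection gives $\tau=-1$ [5]. Our results cover both signs.

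Since $\hat O$ anticommutes with $\sigma^3$, it couples the $\sigma^3=s$ component of $\bar\psi$ to the $\sigma^3=-s$ component of $\bar\chi$. Put $\bar\psi_s=f/\sqrt r$, $\bar\chi_{-s}=-ig/\sqrt r$ and

$$\kappa=\frac{sm}{\alpha},\qquad \omega=s\Omega,\qquad \mu=M+\frac{\tau\omega}{2},\qquad N=\Big|\kappa-\frac12\Big|+\frac12 .$$

Then $N\ge|\kappa|\ge\frac12$, and we assume $\mu>0$. With $w=\kappa/r+\omega r(E-V)$, Eq. (2) becomes

$$f'-wf=(E+\mu)g,\qquad -g'-wg=(E-\mu-2V)f,\tag{3}$$

and therefore

$$T(E)f\equiv-f''+(w^2+w')f-(E+\mu)(E-\mu-2V)f=0.\tag{4}$$

This replaces Eq. (6) of Ref. [1], which results if $\sigma^3$ is moved through $\hat O$ without a change of sign.

A *bound state* is a nonzero solution $\Phi=(f,g)^T$ of (3) in $L^2(0,\infty)$, with $E$ allowed to be complex. For the potentials below, the exponents of (3) at the origin are $\pm|\kappa|$. Square integrability thus selects a single regular solution, and it has $f=O(r^N)$.

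Consider first $V=0$. Equation (4) is then a radial oscillator, with

$$E=\pm\Big(\nu^\pm_{2n}+\sqrt{(\nu^\pm_{2n})^2+\mu^2}\Big),\qquad \nu_j^\pm=\big(N+j+\tfrac12\big)|\omega|\pm\big(\kappa+\tfrac12\big)\omega ,\tag{5}$$

apart from the exceptions at $E=-\mu$ described in (A) below. For $\tau=-1$ this has the form found in Ref. [5].

We now turn to $V=-a/r$ with $a>0$. Here $w=\kappa/r+\omega a+\omega Er$, and

$$T(E)=-\frac{d^2}{dr^2}+\frac{N(N-1)}{r^2}-\frac{2a(E+\mu-\kappa\omega)}{r}+\omega^2(Er+a)^2+(2\kappa+1)\omega E+\mu^2-E^2 .\tag{6}$$

The polynomial solutions with $E>0$ can be counted in every degree $d$. Insert $f=r^Ne^{-|\omega|(Er^2/2+ar)}\sum_{j=0}^dc_jr^j$ into (4). The highest power gives $E=\nu_d^++\sqrt{(\nu_d^+)^2+\mu^2}$. The other powers give, with $c_{-1}=c_{d+1}=0$,

$$(j+1)(j+2N)c_{j+1}+2aB_jc_j+2|\omega|E(d-j+1)c_{j-1}=0,\qquad 0\le j\le d,$$

where $B_j=E+\mu-\kappa\omega-(N+j)|\omega|$. All $B_j$ are positive, because $E>\nu_d^+\ge\kappa\omega+(N+d)|\omega|$. So $-2a$ is an eigenvalue of a tridiagonal matrix with zero diagonal and positive neighbouring entries. Such a matrix has real simple eigenvalues, symmetric about zero (compare [8]). Hence exactly $\lfloor(d+1)/2\rfloor$ couplings $a>0$ admit a solution of degree $d$. In particular, there is no positive-energy solution of degree zero, the degree solved in Ref. [1].

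To go beyond these isolated couplings, we introduce

$$R=\sqrt{\mu^2+a^2\omega^2},\qquad J=1+\omega r\sigma^1,\qquad \mathcal N=\int_0^\infty\Phi^\dagger J\Phi\,dr .$$

Let $\Phi$ and $\Phi_0$ solve (3) at energies $E$ and $E_0$. Direct differentiation gives

$$\operatorname{Im}(\bar fg)'=-(\operatorname{Im}E)\,\Phi^\dagger J\Phi,\qquad (f_0g-g_0f)'=-(E-E_0)\,\Phi_0^TJ\Phi .\tag{7}$$

A bound state with non-real $E$ therefore has $\mathcal N=0$. The weight $J$ is indefinite precisely for $r>1/|\Omega|$, and indefinite weights are known to allow non-real eigenvalues [9]. Our two main results are as follows.

**(A)** *There is an absolute constant $c>0$ such that, for $a|\Omega|\le c\mu$, every bound state has real $E$ and $\mathcal N>0$. For each $n=0,1,2,\dots$ there are exactly two bound states in which $f$ has $n$ nodes, with energies $E_n^-<-\mu<E_n^+$. There are two exceptions:*

- *If $\kappa>0$ and $\omega>0$, there is only one nodeless state, whose energy we call $E_0^+$.*
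- *If $\kappa<0$ and $\omega<0$, there is one additional state, with $f=0$ and $E=-\mu$.*

*There are no other bound states. The level $E_n^+$ has the sign of $(N+n)R-a(\mu-\kappa\omega)$ and vanishes with it. In channels with $N\ge8a$ one may take $c=1/8$.*

**(B)** *Let $\kappa>0$, $\omega>0$, $\mu\ge\omega/2$ and $a^2\omega/(\kappa\mu)=4\cos^2\theta$, with $\theta$ in a fixed compact subset of $(0,\pi/3)$. If $a|\Omega|/\mu$ is large enough, there is a conjugate pair of bound states with*

$$E=-\mu\big(1+2e^{\pm2i\theta}+o(1)\big).\tag{8}$$

*The error tends to zero as $a|\Omega|/\mu\to\infty$, uniformly in the other parameters.*

Both proofs use the standard asymptotics at an irregular singular point [10]. For $E\neq0$ and $\operatorname{Re}E\ge0$, system (3) has, up to a factor, one solution that decays in the sector $|\arg(Er^2)|<\pi/2$. We call it recessive. In the closed sector it behaves as a power of $r$ times $e^{-|\omega|(Er^2/2+ar)}$. On each ray a second solution carries the reciprocal exponential. For $E=0$ the exponential is $e^{-Rr}$.

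Thus a bound state with $\operatorname{Re}E\ge0$ is recessive, even if $E$ is imaginary, since $a>0$. Reversing the signs of $E,a,\mu,\omega$ and $g$ preserves (3) and $\mathcal N$, and this covers $\operatorname{Re}E<0$.

We begin the proof of (A) by excluding bound states with $\mathcal N\le0$. By this symmetry and complex conjugation, it suffices to exclude a regular recessive solution with $\operatorname{Re}E\ge0$ and $\operatorname{Im}E\ge0$, for $a$ and $\mu$ of either sign. We use units in which $|\mu|=1$.

For $E\ne0$, write $\zeta=\sqrt E=\zeta_1+i\zeta_2$ and $\rho=|\zeta|$, so that $0\le\zeta_2\le\zeta_1$. We apply complex scaling [11], evaluating $\Phi$ on the ray $r=x/\zeta$, $x>0$, where it has Gaussian decay. There

$$f_x-\Big(\frac\kappa x+\omega x+\frac{\omega a}\zeta\Big)f=\Big(\zeta+\frac\mu\zeta\Big)g,\qquad -g_x-\Big(\frac\kappa x+\omega x+\frac{\omega a}\zeta\Big)g=\Big(\zeta-\frac\mu\zeta+\frac{2a}x\Big)f .\tag{9}$$

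Normalize $\|f\|^2+\|g\|^2=1$ in $L^2(dx)$, and set

$$\Delta=\|g\|^2-\|f\|^2,\qquad I=\int\bar fg\,dx,\qquad X=\int\frac{|f|^2}{x}\,dx .$$

The real and imaginary parts of $\int(\bar fg)_x\,dx=0$ read

$$\rho^2\Delta+\mu=\frac{2a\rho^2X+2\omega a\zeta_2\operatorname{Im}I}{\zeta_1},\qquad \zeta_2\big(\mu\Delta+2\omega a\operatorname{Re}I-\rho^2\big)=0.\tag{10}$$

For real $E$, we instead integrate the derivative of $r[(E+\mu)g^2+(E-\mu+2a/r)f^2+2wfg]$. This gives the virial identity

$$2E\mathcal N=\int_0^\infty\big[E(f^2+g^2)-\mu(g^2-f^2)-2\omega a\,fg\big]dr .$$

In both cases, $\mathcal N\le0$ implies

$$\rho^2\le\mu\Delta+2\omega a\operatorname{Re}I .\tag{11}$$

Since $\Delta^2+4|I|^2\le1$, we obtain $|E|\le R$. This bound on non-real frequencies holds at every coupling.

Suppose now that $|a|\le N/8$ and $|a\omega|\le1/8$. Multiplying the first equation of (10) by $\mu$ and using (11), we find

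$$1+\rho^4\le|a\omega|(1+\rho^2)+2\sqrt2\,|a|\rho X.\tag{12}$$

Integration by parts gives $NX\le\|f\|\,\|f_x-Nf/x\|$ and

$$\|f_x-(\kappa/x+\omega x)f\|^2=\|f_x-Nf/x\|^2+\omega^2\|xf\|^2+(2\kappa+1)\omega\|f\|^2 .$$

With the first equation of (9), these yield

$$\rho NX\le\tfrac12(1+\rho^2)+|a\omega|+\rho\sqrt{(2N+1)|\omega|}.$$

Our assumptions and $N\ge\frac12$ give $a^2(2N+1)|\omega|/N^2\le\frac1{16}$. Therefore

$$|a|\rho X\le\tfrac1{16}(1+\rho^2)+\tfrac1{64}+\tfrac14\rho\le\tfrac{13}{64}(1+\rho^2).$$

Then (12) says that $1+\rho^4\le\frac7{10}(1+\rho^2)$, which is false for every $\rho$.

At $E=0$, Eq. (6) is hydrogenic. Its eigenvalues are

$$R^2-\frac{a^2(\mu-\kappa\omega)^2}{(N+n)^2}\tag{13}$$

if $a(\mu-\kappa\omega)>0$, and otherwise it has no spectrum below $R^2$. In the present case $|a(\mu-\kappa\omega)|\le N/4$, so $E=0$ is not a level.

It remains to treat $|a|>N/8$ with $|a\omega|\le c\le1/8$. Then $h=|\omega|$ satisfies $|\kappa|h<8c$ and $h<16c$. In this part, $C$ and $c_1$ denote positive absolute constants that may change from line to line. In the variable $y=hr$, system (3) is

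$$h\Phi_y=(Q_0+Q_1)\Phi,\qquad Q_0=\begin{pmatrix}\pm Ey&E+\mu\\ \mu-E&\mp Ey\end{pmatrix},$$

where $\pm$ is the sign of $\omega$ and $\|Q_1\|\le Cc$ for $|y|\ge\frac14$. The square of $Q_0$ is the scalar $p^2=1+E^2(y^2-1)$.

Consider the contour formed by the segment $[\frac14,1]$ and the ray $1+e^{-i\pi/8}[0,\infty)$, with arclength $\ell$ and unit tangent $\gamma$. On the segment, $|E^2(y^2-1)|\le\frac{65}{64}\cdot\frac{15}{16}<1$. On the ray, $\arg[E^2(y^2-1)]$ lies in $[-\pi/4,7\pi/8]$, so $\arg(\gamma p)$ lies in $[-\pi/4,5\pi/16]$. Along the whole contour we thus have

$$\operatorname{Re}(\gamma p)\ge c_1(1+|Ey|).$$

It follows that $P=Q_0/p$ and $dP/dy$ are uniformly bounded. Put $q=-\operatorname{Re}(\Phi^\dagger P\Phi)$. Since $P^2=1$, for small $c$ we get

$$-h\frac{dq}{d\ell}\ge\operatorname{Re}(\gamma p)\big(|\Phi|^2+|P\Phi|^2\big)-Cc|\Phi|^2\ge c_1|\Phi|^2 .\tag{14}$$

A recessive solution decays along the ray. Hence $q$ is positive and decreasing, with $q\le C|\Phi|^2$, and the integral of $|\Phi|^2$ beyond any point is at most $Chq$ at that point.

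Let $\mathcal C$ be the part of the contour beyond $y=\frac12$, and measure $\ell$ from there. Multiplying (14) by $1+\ell$ and integrating by parts gives

$$\int_{\mathcal C}(1+|y|)|\Phi|^2d\ell\le Ch\,q(\tfrac12)\le Ch|\Phi(\tfrac12)|^2 .\tag{15}$$

Grönwall's inequality on $[\frac12,\frac12+h]$ and (15) give $|\Phi(\frac12)|^2\le Cq(\frac12)$. As $q$ decreases, $|\Phi(\frac12)|^2\le C|\Phi(y)|^2$ on $[\frac14,\frac12]$. Because $J\ge\frac12$ on $(0,\frac12)$, we conclude that

$$\mathcal N_0\equiv\int_0^{1/2}\Phi^\dagger J\Phi\,dy\ge c_1|\Phi(\tfrac12)|^2 .\tag{16}$$

If $E$ is real, we take $\Phi$ real and deform the rest of the integral of $\Phi^TJ\Phi$ onto $\mathcal C$. Then (15) and (16) give $h\mathcal N\ge(c_1-Ch)|\Phi(\frac12)|^2$, which is positive for small $c$.

If $\eta=\operatorname{Im}E>0$, let $\Phi_0$ be the real recessive solution at $E_0=\operatorname{Re}E$, with $|\Phi_0(\frac12)|=1$. It also obeys (15), which did not use regularity at the origin. Integrating the second identity of (7) along $\mathcal C$ gives $|f_0g-g_0f|\le C\eta|\Phi|$ at $y=\frac12$. Since $\Phi_0(\frac12)$ is a real unit vector, at that point

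$$|\operatorname{Im}(\bar fg)|\le|\Phi|\,|f_0g-g_0f|\le C\eta|\Phi|^2 .$$

The first identity of (7) says that this left side equals $\eta\mathcal N_0/h$. Thus $\mathcal N_0\le Ch|\Phi(\frac12)|^2$, contradicting (16) for small $c$. Every bound state therefore has $\mathcal N>0$ and real $E$.

To count the levels, we return to $a,\mu>0$. For real $E\ne0$, the Friedrichs realization of (6) has simple eigenvalues $\lambda_0(E)<\lambda_1(E)<\cdots$. They are analytic in $E$, and the $n$th eigenfunction has $n$ nodes. Bound states with $E\ne-\mu$ correspond to zeros of these eigenvalues. We need three facts.

First, $\lambda_n\to-\infty$ as $|E|\to\infty$. Indeed, on a fixed $(n+1)$-dimensional space of test functions of $\sqrt{|E|}\,r$, the form of $T(E)$ is $-E^2+O(|E|^{3/2})$.

Second, for small $|E|$ the potential in (6) exceeds $\mu^2/2$ for all $r$ beyond a fixed radius. Eigenfunctions with $\lambda_n<\mu^2/4$ thus decay exponentially, uniformly in $E$. They and their eigenvalues pass continuously through $E=0$, where (13) applies.

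Third, $T(-\mu)=(-\partial_r-w)(\partial_r-w)\ge0$. Its only possible zero mode is $r^\kappa e^{\omega(ar-\mu r^2/2)}$, which is admissible exactly when $\kappa>0$ and $\omega>0$.

Now put $D_n=\lambda_n/(E+\mu)$. For the $n$th eigenfunction $f$, define $g=(f'-wf)/(E+\mu)$. This pair solves (3) with $D_nf$ added to the right side of the second equation. The second identity of (7) then gains the term $-[D_n(E)-D_n(E_0)]f_0f$. Integrating it and letting $E\to E_0$, we find at every zero of $D_n$ that

$$D_n'=-\mathcal N\Big/\int_0^\infty f^2dr<0.\tag{17}$$

If $\lambda_n(-\mu)>0$, then $D_n$ runs from $+\infty$ to $-\infty$ on each side of $-\mu$. By (17), it has exactly one zero on each side.

In the remaining case, $n=0$ with $\kappa,\omega>0$, both $\lambda_0$ and $f'-wf$ vanish at $E=-\mu$. So $D_0$ and $g$ extend analytically there, with $D_0(-\mu)\int f^2=\int(2\mu-2a/r)f^2$. Pairing the second equation of (3) with $f$ shows that $-\mu$ is a level exactly when this vanishes. By (17), $D_0$ has exactly one zero on the real line.

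Finally, $f=0$ forces $E=-\mu$ and $g\propto r^{-\kappa}e^{-\omega(ar-\mu r^2/2)}$, which is normalizable exactly when $\kappa<0$ and $\omega<0$. The sign rule for $E_n^+$ follows from (13) and (17). This proves (A).

For (B) we use the harmonic approximation [12] about a complex orbit. Set

$$r=\sqrt{\frac{\kappa}{\omega\mu}}\,y,\qquad E=-\mu\epsilon,\qquad A=2\cos\theta,\qquad L=\frac\mu\omega\ge\frac12,\qquad \delta=\frac L\kappa=\Big(\frac{AL}{a}\Big)^2 .$$

In the limit considered, $\delta\to0$ and $\kappa\ge1/(2\delta)\to\infty$. Equation (4) becomes

$$-\kappa^{-2}f_{yy}+(U+\kappa^{-1}W_y)f=0,\tag{18}$$

where

$$W=\frac1y+A-\epsilon y,\qquad U=W^2-\delta(\epsilon-1)\Big(\epsilon+1-\frac{2A}y\Big).$$

Let $\epsilon$ range over a small disc about $\epsilon_*=1+2e^{2i\theta}$, which lies in the open first quadrant. The function $W$ has a simple zero $y_0=1/u$, where $\epsilon=u^2+Au$, and $u=e^{i\theta}$ at $\epsilon_*$. By the implicit function theorem, $U$ has a critical point $y_c=y_0+O(\delta)$, analytic in $\epsilon$, and

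$$U(y_c)=-\delta G(\epsilon)+O(\delta^2),\qquad G=(\epsilon-1)(u^2-Au+1).\tag{19}$$

The function $G$ has a simple zero at $\epsilon_*$.

We solve (18) on the ray $y=y_cv$, $v>0$. There

$$y_c^2[U(y_cv)-U(y_c)]=(v-1)^2Y(v),$$

with $Y$ a quadratic polynomial in $1/v$. As $\delta\to0$, its coefficients tend to those of $(1/v+\beta)^2$, where $\beta=\epsilon y_0^2$. At $\epsilon_*$ we have $\beta=2+e^{-2i\theta}$, so $|\arg\beta|\le\pi/6$. For a small disc and small $\delta$, both $\operatorname{Re}Y$ and $|Y|$ are therefore bounded above and below by positive multiples of $1+v^{-2}$.

With $v=1+x/\sqrt\kappa$, Eq. (18) reads

$$Hf=-\kappa y_c^2U(y_c)f,\qquad H=-\frac{d^2}{dx^2}+x^2Y(v)-\frac1{v^2}-\epsilon y_c^2,\qquad x>-\sqrt\kappa .\tag{20}$$

The term $v^{-2}$ is at most $4$ for $v\ge\frac12$. For $v<\frac12$ we have $x^2>\kappa/4$, so this term is absorbed by $x^2\operatorname{Re}Y$. Consequently, with a Dirichlet condition at $x=-\sqrt\kappa$, the operators $H$ arise from closed sectorial forms, holomorphic in $\epsilon$, on a domain independent of $\epsilon$. Uniformly in the parameters,

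$$\operatorname{Re}\langle f,(H+C)f\rangle\ge c_1\big(\|f_x\|^2+\|xf\|^2+\|f\|^2\big).\tag{21}$$

The coefficients of $H$ converge locally uniformly to those of

$$H_\infty=-\frac{d^2}{dx^2}+(1+\beta)^2x^2-(1+\beta).$$

The spectrum of $H_\infty$ consists of the algebraically simple eigenvalues $2n(1+\beta)$, $n\ge0$ [13].

The resolvents, extended by zero to $L^2(\mathbb R)$, converge in norm. To see this, take a sequence with $\delta\to0$ and convergent $\epsilon,\theta$, and let $\phi_j\to\phi$ weakly. By (21), the functions $(H_j+C)^{-1}\phi_j$ are bounded in the form domain of the harmonic oscillator, which embeds compactly in $L^2$. Every limit point $F$ solves $(H_\infty+C)F=\phi$. So these functions converge strongly to $(H_\infty+C)^{-1}\phi$, which proves norm convergence.

By perturbation theory for isolated eigenvalues [14], $H$ has one simple eigenvalue $\Lambda(\epsilon)$ near zero. It is analytic in $\epsilon$ and tends to zero uniformly. By (19), Eq. (20) has a solution whenever

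$$G(\epsilon)+O(\delta)-\frac{\Lambda(\epsilon)}{Ly_c^2}=0 .$$

Since $L\ge\frac12$, Rouché's theorem gives a root $\epsilon=\epsilon_*+o(1)$.

The corresponding $f$ is regular at the origin and decays along the ray through $y_c$. Both this ray and the positive real axis lie in the sector $|\arg(\epsilon y^2)|<\pi/2$. Hence $f$ is recessive and has Gaussian decay for real $r$. Together with $g=(f'-wf)/(E+\mu)$ it forms a bound state, and complex conjugation gives its partner. This proves (B).

The allowed values of $\kappa$ are spaced by $1/\alpha$, and (B) applies for

$$\frac{a^2\omega}{4\mu}<\kappa<\frac{a^2\omega}{\mu},$$

away from the endpoints. As $a|\Omega|/\mu\to\infty$, at least $(\frac34-o(1))\,\alpha a^2|\Omega|/\mu$ angular momenta therefore carry a growing mode. Their frequencies approach the arc $|E+\mu|=2\mu$, $\operatorname{Re}E<0$. The growth rate is $2\mu\sin2\theta$ to leading order, and it reaches $2\mu$ at $\theta=\pi/4$. For $M\ge|\Omega|$, both spin channels have $M/2\le\mu\le3M/2$. Thus there is a constant $C_\alpha$, depending only on $\alpha$, such that

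$$a|\Omega|\le\tfrac c2M\ \Longrightarrow\ \text{all frequencies are real},\qquad a|\Omega|\ge C_\alpha M\ \Longrightarrow\ \text{growing bound states exist}.\tag{22}$$

In summary, we corrected the radial equation of Ref. [1] and counted its positive-energy polynomial solutions in every degree. For $a|\Omega|\le c\mu$ we classified all bound states, with no quantization of the vorticity. The smallness condition cannot be removed, because a strong Coulomb potential produces growing modes with the frequencies (8). By (22), for $M\ge|\Omega|$ these modes appear when the Coulomb energy at the radius $1/|\Omega|$, where the azimuthal circles become timelike, is of the order of the rest mass. We have not determined the best constants in (22), and, like Ref. [1], we have considered only zero momentum along the axis.
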